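\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rb}{\bar R}
\newcommand{\hb}{\bar h}

\title{Random Walk Hitting Times and Effective Resistance in Random Subgraphs of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
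Keep each edge $e$ of an arbitrary graph independently with probability $p_e$, and compare the result with the mean network, in which $e$ has conductance $p_e$. Suppose that in the mean network the effective resistance is at most $r$ across each edge and at most $e^{1/(25r)}$ between any two vertices. We prove that all resistances among any $k$ given vertices are within a factor $1\pm\eps$ of their values in the mean network, except with probability $Cke^{-\eps^2/(Cr)}$. The number of vertices does not appear, no expansion is assumed, and the random graph may be far below its connectivity threshold. The second hypothesis is best possible up to the constant in the exponent. We deduce concentration for hitting times and a central limit theorem for resistances, and we show that the logarithm of the number of vertices in Spielman--Srivastava sampling can be replaced by the logarithms of the number of terminals and of the aspect ratio. The proof rests on a new stochastic domination of random forests by percolation.
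\end{abstract}
{\small\textbf{Keywords:} Random Graph, Random Walk, Effective Resistance, Hitting Time, Random Forest}\\
{\small\textbf{AMS Subject Classification:} Primary 05C80, 05C81; Secondary 60K35, 60B20.}

\section{Introduction \& Results}

Give each edge $e$ of a finite graph $G=(V,E)$ a conductance $c_e\ge0$. The effective resistance between two vertices is the least energy with which a unit of flow can be sent from one to the other,
\begin{equation}\label{resdef}
R_c(x,y)=\min\Big\{\sum_{e\in E}\frac{\theta_e^2}{c_e}:\ \theta\text{ is a unit flow from $x$ to $y$}\Big\}.
\end{equation}
It is infinite if $x$ and $y$ are not connected; details are in Section \ref{prelim}. Resistances determine the hitting times of the random walk \cite{Tetali}, so finding them is a basic problem for any random graph model. Sylvester \cite{Syl} did this for $\cg(n,p)$ down to the connectivity threshold, where spectral estimates are hard to use, and suggested other sparse models, such as Chung--Lu graphs, as further targets. We treat all models with independent edges at once.

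Let $G$ be connected with $n$ vertices, let $p_e\in(0,1]$ for $e\in E$, and form $\cg$ by keeping each edge $e$ independently with probability $p_e$. Write $R(x,y)$ for resistance in $\cg$, with unit conductances. The \emph{mean network} is $G$ with conductances $p_e$, and we write $\Rb(x,y)$ for its resistances. Our only hypothesis is that, for some $0<r\le1$,
\begin{equation}\label{hyp}
\Rb(u,v)\le r\ \text{ for each edge $e=uv$ with $p_e<1$},\qquad \Rb(x,y)\le e^{1/(25r)}\ \text{ for all }x,y\in V.
\end{equation}
One may think of $1/r$ as the expected degree: for $\cg(n,p)$ we can take $r=2/(np)$. The second condition follows from the first whenever $1/r\ge25\log\operatorname{diam}(G)$. Throughout, $C$ denotes an absolute constant whose value may change, and logarithms are natural.

\begin{theorem}\label{resconc}
Assume \eqref{hyp}. Then for all $x\ne y$ and $0<\eps\le1$,
\[\PP\Big(\big|R(x,y)-\Rb(x,y)\big|>\eps\Rb(x,y)\Big)\le Ce^{-\eps^2/(Cr)}.\]
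\end{theorem}

The matrix Chernoff inequality gives this bound with an extra factor $n$, and so says nothing unless $1/r$ is at least of order $\log n$. That factor cannot be avoided by a method which approximates the whole Laplacian, since for smaller degrees $\cg$ may have many isolated vertices. Theorem \ref{resconc} shows that the current between two given vertices is hardly affected by such defects, however many there are.

Let $h(x,y)$ be the expected time for the simple random walk on $\cg$ to reach $y$ from $x$. Let $\hb(x,y)$ be the same quantity for the walk on the mean network, which chooses edges in proportion to $p_e$, and put $\hb_{\max}=\max_{x,y}\hb(x,y)$.

\begin{theorem}\label{hitconc}
Assume \eqref{hyp}. Then for all $x\ne y$ and $0<\eps\le1$,
\[\PP\Big(\big|h(x,y)-\hb(x,y)\big|>\eps\hb_{\max}\Big)\le Ce^{-\eps^2/(Cr)}.\]
\end{theorem}

We can also describe the fluctuations of the resistance. Let $f$ be the voltage in the mean network with $f(x)=1$ and $f(y)=0$, and define the weighted edge count
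\[S_{x,y}=\sum_{uv\in E(\cg)}\big(f(u)-f(v)\big)^2,\qquad\text{and let}\qquad \sigma^2=\Rb(x,y)^2\operatorname{Var}(S_{x,y}).\]
This is a sum of independent terms with mean $1/\Rb(x,y)$.

\begin{theorem}\label{linthm}
Assume \eqref{hyp}. Then for all $x\ne y$,
\[\frac{1-Cr}{\Rb(x,y)}\le\EE\Big[\frac1{R(x,y)}\Big]\le\frac1{\Rb(x,y)}\qquad\text{and}\qquad \EE\Big|\frac1{R(x,y)}-S_{x,y}\Big|\le\frac{Cr}{\Rb(x,y)}.\]
Along any sequence of such models and pairs with $\sigma/r\to\infty$, the variable $\sigma^{-1}\big(R(x,y)/\Rb(x,y)-1\big)$ converges in distribution to a standard normal.
\end{theorem}

Here are three families in which \eqref{hyp} holds with $r\to0$.
\begin{itemize}
\item For $\cg(n,p)$ it suffices that $np\to\infty$. Here $S_{x,y}$ is within $1/2$ of $(d(x)+d(y))/4$, where $d(\cdot)$ is the degree in $\cg$. So for a fixed pair, in probability,
\[R(x,y)=\frac1{d(x)}+\frac1{d(y)}+O\big((np)^{-2}\big),\qquad h(x,y)=n+O\big(n(np)^{-1/2}\big).\]
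\item Suppose the expected degrees are at least $\delta$ and the walk on the mean network has spectral gap $\gamma$. Then $\Rb(x,y)\le2/(\gamma\delta)$ for all pairs \cite{Lov}, so $\gamma\delta\to\infty$ suffices. This applies to Chung--Lu graphs and stochastic block models whose expected degrees diverge arbitrarily slowly.
\item Let $G$ be $d$-regular and edge-transitive, and let $p_e=p$. Foster's theorem \cite{LP} bounds the resistance across an edge by $2/(pd)$, so it suffices that $pd\to\infty$ and $pd\ge50\log\operatorname{diam}(G)$. On the hypercube all resistances are $O(1/(pd))$, and $pd\to\infty$ is enough.
\end{itemize}

Theorem \ref{resconc} is the two-vertex case of a statement about general random networks. A \emph{demand} is a vector $\xi\in\RR^V$ with sum zero, and $R_c(\xi)$ is the least energy of a flow whose net outflow at each vertex $x$ is $\xi_x$.

\begin{theorem}\label{main}
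Let $(X_e)_{e\in E}$ be independent conductances on a connected graph, with $0\le X_e\le b_e$ and $\EE X_e=w_e>0$. Let $0<r\le1$, and suppose that every edge $e=uv$ for which $X_e$ is not constant satisfies
\[b_eR_w(u,v)\le r\qquad\text{and}\qquad b_e\max_{x,y}R_w(x,y)\le e^{1/(25r)}.\]
Let $T$ be a set of $k$ vertices and $0<\eps\le1$. Then with probability at least $1-Cke^{-\eps^2/(Cr)}$,
\begin{equation}\label{spec}
(1-\eps)R_w(\xi)\le R_X(\xi)\le(1+\eps)R_w(\xi)\quad\text{for every demand $\xi$ supported on $T$}.
\end{equation}
\end{theorem}

The conclusion \eqref{spec} says that the Schur complements of the two Laplacians onto $T$ are spectral approximations of one another. Taking $b_e=1/(KR_w(u,v))$ and $r=1/K$ gives the following.

\begin{corollary}\label{sscor}
Let $w$ be a connected network, and let $\Phi$ be the ratio of its largest to its smallest resistance between distinct vertices. Keep each edge $e=uv$ independently with probability $q_e=\min\{1,Kw_eR_w(u,v)\}$ and give it conductance $w_e/q_e$. If $K\ge\max\{1,25\log\Phi\}$ then, for any set $T$ of $k$ vertices, \eqref{spec} holds with probability at least $1-Cke^{-\eps^2K/C}$.
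\end{corollary}

Thus oversampling by $K=O(\eps^{-2}\log k+\log\Phi)$ is enough. A simple unweighted graph has $\Phi\le n^2$, and for these graphs the case $T=V$ is the theorem of Spielman \& Srivastava \cite{SS}.

For $\cg(n,p)$ with $np\to\infty$ and $p\le1/2$ we have $\sigma^2=\Theta(r)$, so the scale $\sqrt r$ of the deviations in Theorem \ref{resconc} cannot be reduced. The next proposition shows that the second condition in \eqref{hyp} is also best possible, apart from the number $25$.

\begin{proposition}\label{tight}
Let $K\ge4$ be an integer and $r=4/K$. There is a simple graph with edge probabilities which satisfies the first condition in \eqref{hyp}, has $\Rb(x,y)\le e^{6/r}$ for all $x,y$, and contains two vertices that are connected in $\cg$ with probability at most $\exp(-2^K)$.
\end{proposition}

\subsection{Outline of the Paper}

If every edge of $G$ is given a very small extra conductance, then concentration follows from a moment bound. The difficulty is to remove these extra conductances. This is done by our general bound, Theorem \ref{genbound}, which says roughly that any demand can be routed in the random graph for a constant times its cost in the mean network.

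The idea behind that bound is that the total weight of the forests of a network is a multi-affine polynomial in the conductances, so its expectation is its value on the mean network. Weighting the law of the random graph by this polynomial amounts to adding a random forest to the graph. Two things are then needed. In Section \ref{forests} we show that forest polynomials approximate electrical energies when all resistances are small. In Section \ref{domsec} we show that the added forest can be found inside a sparse percolation, so that adding it costs only a constant factor in the edge probabilities. Section \ref{ressec} combines these to prove Theorem \ref{genbound}. Section \ref{mainsec} contains the proofs of the theorems on resistances, and Section \ref{hitsec} deals with hitting times. The moment bound and Proposition \ref{tight} are proved in Appendix \ref{appen}.

\subsection{Related Work}

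Grimmett \& Kesten \cite{GK} found the first order behaviour of resistances in sparse random networks on the complete graph. Jonasson \cite{Jon} treated resistances and hitting times in $\cg(n,p)$ for $np=\omega(\log n)$, and Sylvester \cite{Syl} reached the connectivity threshold. Their flows are built from breadth-first search trees, which requires rapid expansion. Much finer estimates for hitting times in denser graphs are due to Ottolini \& Steinerberger \cite{OS} and Granet, Joos \& Schrodt \cite{GJS}, and to Ottolini \cite{Ott} for block models. Von Luxburg, Radl \& Hein \cite{LRH} use the spectral gap to cover models with given expected degrees $\omega(\log n)$. Chakraborty, Luh \& Singh \cite{CLS} determine all hitting times in percolated powers of a cycle above the connectivity threshold. In their own settings several of these results are more precise than ours, or hold for all pairs at once. Our contribution is a theorem for arbitrary graphs in which $n$ plays no part.

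For arbitrary graphs the closest earlier result is that of Spielman \& Srivastava \cite{SS}; see Tropp \cite{Tropp} for the matrix inequality. Below logarithmic degree, Feige \& Ofek \cite{FO} and Le, Levina \& Vershynin \cite{LLV} obtain spectral bounds after regularising the graph. Their errors are additive, so they give little information on resistances when the spectral gap is small. Li \& Schild \cite{LS} preserve a given space of demands by adaptive deletion and contraction, which is a different problem from independent sampling. Rossignol \cite{Ros} studied the fluctuations of resistances when the conductances are bounded away from zero, and proved a central limit theorem on the torus.

Theorem \ref{resconc} implies that $x$ and $y$ are likely to be connected, and on general graphs even this is delicate. It is the finite form of the question whether $p_c<1$. That question was answered under isoperimetric assumptions by Duminil-Copin, Goswami, Raoufi, Severo \& Yadin \cite{DGRSY}, and under bounded resistance to infinity by Easo, Severo \& Tassion \cite{EST}. Hartarsky, Severo \& Teixeira \cite{HST} allow small edge probabilities under an isoperimetric assumption. These papers estimate connection probabilities rather than resistances.

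The random forest we use is known as the arboreal gas. Its integral representation is due to Bauerschmidt, Crawford, Helmuth \& Swan \cite{BCHS}. We rederive what we need from the random potential of Sabot, Tarr\`es \& Zeng \cite{STZ,SZ}. The idea of combining exact moment identities with resistance estimates comes from Disertori, Spencer \& Zirnbauer \cite{DSZ}, and percolation of the arboreal gas on $\mathbb Z^d$, $d\ge3$, was proved by Bauerschmidt, Crawford \& Helmuth \cite{BCH}. Weighting a sample by a polynomial to obtain exact expectations is the principle behind volume sampling \cite{DW}. The variational problem in Section \ref{domsec} is the inhomogeneous spherical model \cite{Knops}.

\subsection{Further Preliminaries}\label{prelim}

Graphs are finite and loopless, and may have parallel edges. We write $\delta_x$ for the indicator vector of $x$. We shall use the fact that a positive definite matrix with non-positive off-diagonal entries has a non-negative inverse, whose $(x,y)$ entry is positive exactly when $x$ and $y$ are linked by a chain of non-zero entries.

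\subsubsection*{Electrical Networks}

See \cite{LP} for the facts recalled here. A network $c$ on $V$ is a set of edges with conductances $c_e\ge0$, and edges of conductance zero count as absent. Let $c_{xy}$ be the total conductance between $x$ and $y$, and write $c\ge c'$ if $c_{xy}\ge c'_{xy}$ for all $x,y$. The sum of two networks is formed by placing them in parallel. Merging parallel edges changes no resistance. For an edge set $F$ let $c(F)=\prod_{e\in F}c_e$. For $f:V\to(0,\infty)$ let $c^f$ be the network in which $e=uv$ has conductance $c_ef_uf_v$.

Orient the edges arbitrarily and put $\nabla g(e)=g_u-g_v$ for $e=uv$. The Laplacian is $L_c=\sum_{e=uv}c_e(\delta_u-\delta_v)(\delta_u-\delta_v)^\top$. A flow $\theta\in\RR^E$ \emph{routes} the demand $\nabla^\top\theta$, and it is a \emph{circulation} if that demand is zero. Its energy is $\sum_e\theta_e^2/c_e$. If $\xi$ can be routed with finite energy then the flow attaining $R_c(\xi)$ is called the current, and it depends linearly on $\xi$. We have $R_c(x,y)=R_c(\delta_x-\delta_y)$, and we write $R_c(e)=R_c(u,v)$ for $e=uv$. Resistance is a metric and is decreasing in $c$. Dirichlet's principle states that for $\xi\ne0$,
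\begin{equation}\label{dirichlet}
1/R_c(\xi)=\min\big\{g^\top L_cg:\ \xi^\top g=1\big\}.
\end{equation}
If $c$ is connected and $T\subseteq V$, then the Schur complement of $L_c$ onto $T$ is the Laplacian of a network $c_T$ on $T$, and $R_{c_T}(\xi)=R_c(\xi)$ for all demands supported on $T$.

By the matrix-tree theorem, the principal minor of $L_c$ on $W\subsetneq V$ is the sum of $c(F)$ over the spanning forests $F$ in which every tree has exactly one vertex outside $W$. By Kirchhoff's theorem, a spanning tree $F$ drawn with probability proportional to $c(F)$ contains $e$ with probability $c_eR_c(e)$.

\subsubsection*{Poisson Networks}

The \emph{Poisson network} with mean $w$ and jumps $b$ has conductances $\omega_e=b_eP_e$, where the $P_e$ are independent Poisson variables with means $w_e/b_e$. If the $X_e\in[0,b_e]$ are independent with means $w_e$, then for every convex function $\phi$ of the conductances,
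\begin{equation}\label{convex}
\EE\phi(X)\le\EE\phi(\omega).
\end{equation}
It suffices to check this for one edge. There the affine function which agrees with $\phi$ at $0$ and $b_e$ lies above $\phi$ on $[0,b_e]$ and below $\phi$ on $\{0,b_e,2b_e,\dots\}$.

\section{Random Forests and Electrical Energy}\label{forests}

For a network $c$ let $Z_c=\sum_Fc(F)$, where the sum is over all acyclic edge sets. The \emph{arboreal gas} is the random forest with law $\mathbf P_c(F)=c(F)/Z_c$. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same tree.

\subsection{An Integral Representation}

Let $c$ be connected, fix a root $o$, and put $U=V\setminus\{o\}$. For $W\subseteq U$ let $Z_c[W]$ be the forest polynomial of the network in which all of $V\setminus W$ is identified to one vertex and loops are removed. Thus $Z_c[U]=Z_c$ and $Z_c[\emptyset]=1$.

For $\gamma\in\RR^W$ put $H_W=\diag(\gamma)-(c_{xy})_{x,y\in W}$, and let $\eta_W(x)=\sum_{y\notin W}c_{xy}$ for $x\in W$. Following \cite{STZ,SZ}, let $\nu_W$ be the measure on $\{\gamma:H_W\text{ is positive definite}\}$ with density
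\[(2\pi)^{-|W|/2}(\det H_W)^{-1/2}e^{-Q_W/2},\qquad Q_W=\one^\top H_W\one+\eta_W^\top H_W^{-1}\eta_W-2\,\one^\top\eta_W .\]
Let $\psi^W=H_W^{-1}\eta_W$. For $x\in W$ write $W'=W\setminus\{x\}$, let $a=(c_{xy})_{y\in W'}$, and let $\eta'$ be the restriction of $\eta_W$ to $W'$. Define
\[t=\gamma_x-a^\top H_{W'}^{-1}a,\qquad \mu=\eta_W(x)+a^\top H_{W'}^{-1}\eta' .\]
The matrix $H_W$ is positive definite exactly when $H_{W'}$ is and $t>0$. In that case $\mu>0$, as $c$ is connected, and block inversion gives
\begin{equation}\label{block}
\det H_W=t\det H_{W'},\qquad H_W^{-1}(x,x)=1/t,\qquad \psi^W_x=\mu/t .
\end{equation}
It also gives $\eta_W^\top H_W^{-1}\eta_W=\eta'^\top H_{W'}^{-1}\eta'+\mu^2/t$. Since $\eta_{W'}=\eta'+a$, it follows that $Q_W=Q_{W'}+(t-\mu)^2/t$. Now consider the integrals
\[I_j=\int_0^\infty t^j\,\frac{e^{-(t-\mu)^2/(2t)}}{\sqrt{2\pi t}}\,dt .\]
The values $I_0=1$ and $I_{-1}=1/\mu$ are the standard inverse Gaussian integrals. Integration by parts gives $I_{j+1}=(2j+1)I_j+\mu^2I_{j-1}$, so
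\begin{equation}\label{moments}
I_{-1}=1/\mu,\qquad I_0=1,\qquad I_1=1+\mu,\qquad I_3=5I_2+\mu^2I_1 .
\end{equation}
By induction each $\nu_W$ is a probability measure, and its marginal on $W'$ is $\nu_{W'}$. Given $(\gamma_y)_{y\in W'}$, the $j$th moment of $t$ is $I_j$. So we may realise all of these measures under $\nu=\nu_U$.

Put $\psi=\psi^U$ and $\psi_o=1$, and define $\av{\,\cdot\,}=Z_c^{-1}\EE_\nu[\,\cdot\,\det H_U]$. The first two items of the next lemma are forms of identities from \cite{BCHS}.

\begin{lemma}\label{ident}
For all $W\subseteq U$ and $x\in V$,
\begin{enumerate}[(i)]
\item $\EE_\nu\det H_W=Z_c[W]$, so $\av{\cdot}$ is expectation under a probability measure,
\item $\av{\psi_x^2}=\av{\psi_x}=\mathbf P_c(x\leftrightarrow o)$,
\item $\av{\psi_x^{-2}}=1+5\av{R_{c^\psi}(x,o)}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Item (i)}: we use induction on $|W|$. Take $x\in W$, and let $\pi$ range over the self-avoiding paths from $x$ which end at their first vertex outside $W$. By \eqref{block}, \eqref{moments} and the expansion of cofactors along paths,
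\[\EE_\nu\det H_W=\EE_\nu\big[(1+\mu)\det H_{W'}\big],\qquad \mu\det H_{W'}=\psi_x^W\det H_W=\sum_\pi c(\pi)\det H_{W\setminus\pi}.\]
Hence $\EE_\nu\det H_W=Z_c[W']+\sum_\pi c(\pi)Z_c[W\setminus\pi]$. Among the forests counted by $Z_c[W]$, the first term counts those in which $x$ is not joined to the identified vertex. The term indexed by $\pi$ counts those in which it is joined along $\pi$. So the total is $Z_c[W]$.

\textit{Item (ii)}: this item and the next are trivial for $x=o$, so take $x\in W=U$. The computation above shows that $\av{\psi_x}=\mathbf P_c(x\leftrightarrow o)$. Also $Z_c\av{\psi_x^2}=\EE_\nu[\mu^2I_{-1}\det H_{W'}]=\EE_\nu[\mu\det H_{W'}]=Z_c\av{\psi_x}$.

\textit{Item (iii)}: by the last identity in \eqref{moments},
\[Z_c\av{\psi_x^{-2}}=\EE_\nu\big[\mu^{-2}I_3\det H_{W'}\big]=\EE_\nu\big[(I_1+5\mu^{-2}I_2)\det H_{W'}\big]=Z_c\big(1+5\av{t/\mu^2}\big).\]
The equation $H_U\psi=\eta_U$ reads $\gamma_y\psi_y=\sum_{z\in V}c_{yz}\psi_z$ for $y\in U$. Therefore $\diag(\psi)H_U\diag(\psi)$ is $L_{c^\psi}$ with the row and column of $o$ deleted, and $R_{c^\psi}(x,o)=H_U^{-1}(x,x)/\psi_x^2=t/\mu^2$.

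It remains to check finiteness. The same equation gives $\psi_z/\psi_y\le\gamma_y/c_{yz}$ for neighbours $y$ and $z$. Multiplying along a path to $o$ bounds $1/\psi_x$ by a polynomial in $\gamma$. Each $\gamma_y$ has all positive moments under $\nu$, since $t=\gamma_y$ when $W=\{y\}$.
\end{proof}

By \eqref{resdef}, the right side of Item (iii) is bounded by a linear function of the quantities on its left side. This gives a maximum principle.

\begin{lemma}\label{maxprin}
Let $o\in K\subseteq V$ and let $J$ be a network on $K$ with $c\ge5J$. Suppose that $f:K\to(0,\infty)$ satisfies $f_x^{-2}\ge1+R_{J^f}(x,o)$ for all $x\in K$. Then $\av{\psi_x^{-2}}\le f_x^{-2}$ and $\mathbf P_c(x\leftrightarrow o)\ge f_x$ for all $x\in K$.
\end{lemma}

\begin{proof}
Let $\lambda=\max_{y\in K}f_y^2\av{\psi_y^{-2}}$, and suppose the maximum is attained at $x$. By Cauchy--Schwarz, $\av{1/(\psi_u\psi_v)}\le\lambda/(f_uf_v)$ for $u,v\in K$. Let $\theta$ be the unit current from $x$ to $o$ in $J^f$. Using it as a test flow in Lemma \ref{ident} (iii) gives
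\[\lambda f_x^{-2}=\av{\psi_x^{-2}}\le1+\sum_{e=uv}\frac{\theta_e^2}{J_e}\Big\langle\frac1{\psi_u\psi_v}\Big\rangle\le1+\lambda R_{J^f}(x,o)\le1+\lambda(f_x^{-2}-1).\]
As $\lambda$ is finite, $\lambda\le1$. The second claim follows from Lemma \ref{ident} (ii) and Jensen's inequality $\av{\psi_y}\ge\av{\psi_y^{-2}}^{-1/2}$.
\end{proof}

\subsection{Energy as a Ratio of Forest Polynomials}

For a function $A$ on the oriented edges define
\begin{equation}\label{Ddef}
D_c(A)=\min_{g\in\RR^V}\sum_ec_e\big(A_e-\nabla g(e)\big)^2=\max_{\theta\text{ a circulation}}\ \sum_e\Big(2\theta_eA_e-\frac{\theta_e^2}{c_e}\Big).
\end{equation}
Both expressions equal the squared distance from $A$ to the gradients in the inner product with weights $c$. The function $D_c(A)$ is increasing and homogeneous of degree one in $c$.

\begin{proposition}\label{ratio}
Fix a connected graph $(V,E)$ and $A\in\RR^E$. There is a multi-affine polynomial $N_c$ in $(c_e)_{e\in E}$ such that
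\begin{enumerate}[(i)]
\item $N_c\le Z_cD_c(A)$ for all $c\in[0,\infty)^E$,
\item $N_c\ge(1-5\rho)Z_cD_c(A)$ whenever $c\in(0,\infty)^E$ and $\max_{x,y}R_c(x,y)\le\rho<1/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $c\in(0,\infty)^E$ set $N_c=Z_c\av{D_{c^\psi}(A)}$. We first show that this is a multi-affine polynomial.

A squared distance is a ratio of Gram determinants. For $D_c(A)$ the denominator is the minor of $L_c$ on $U$. By the Cauchy--Binet formula the numerator is $\sum_Fc(F)A(F)^2$, where $F$ ranges over the connected spanning subgraphs with exactly one cycle, and $A(F)$ is the signed sum of $A$ around that cycle.

Call a cycle together with a path joining it to $o$ a \emph{lollipop}. The path meets the cycle in a single vertex $z$, and it is trivial if $z=o$. Each $F$ as above splits uniquely into a lollipop $\ell$ and a spanning forest in which every tree has exactly one vertex of $\ell$. Apply this to the network $c^\psi$. The weight of $\ell$ is $c(\ell)\psi_z\prod_{y\in\ell}\psi_y^2$. By the matrix-tree theorem the forests have total weight $\det H_{V\setminus\ell}\prod_{y\notin\ell}\psi_y^2$, and the denominator is $\det H_U\prod_y\psi_y^2$. Hence
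\[D_{c^\psi}(A)\det H_U=\sum_\ell A(\ell)^2c(\ell)\,\psi_z\det H_{V\setminus\ell}.\]
The conditional mean of $\psi_z$ under $\nu$, given $(\gamma_y)_{y\ne z}$, is $1$. This is trivial if $z=o$, and otherwise it is the identity $\mu I_{-1}=1$. So Lemma \ref{ident} (i) gives $N_c=\sum_\ell A(\ell)^2c(\ell)Z_c[V\setminus\ell]$. This is multi-affine, because $Z_c[V\setminus\ell]$ involves no edge of $\ell$.

\textit{Item (i)}: Lemma \ref{ident} (ii) gives $\av{\psi_u\psi_v}\le1$. So for each fixed $g$ we have $N_c\le Z_c\sum_ec_e(A_e-\nabla g(e))^2$. By continuity this holds on $[0,\infty)^E$, and we minimise over $g$.

\textit{Item (ii)}: Lemma \ref{maxprin} applies with $J=c/5$ and the constant function $f=\sqrt{1-5\rho}$, so $\av{1/(\psi_u\psi_v)}\le1/(1-5\rho)$. For each fixed circulation $\theta$ we obtain
\[\av{D_{c^\psi}(A)}\ge\sum_e\Big(2\theta_eA_e-\frac{\theta_e^2}{(1-5\rho)c_e}\Big),\]
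and the maximum of the right side is $(1-5\rho)D_c(A)$.
\end{proof}

\section{The Domination Property for Random Forests}\label{domsec}

The arboreal gas is dominated by percolation with edge probabilities $c_e/(1+c_e)$, see \cite{BCHS}. When resistances are small this is very wasteful, since the forest then resembles a spanning tree, whose edge probabilities are $c_eR_c(e)$. We show that these smaller probabilities suffice, up to a logarithm which does not depend on the size of the graph.

\begin{theorem}\label{dom}
Let $c$ be a network with $R_c(x,y)\le1/10$ for all $x,y$. Then the arboreal gas $\mathbf P_c$ is stochastically dominated by the random set which contains each edge $e$ independently with probability $1-e^{-\lambda_e}$, where
\[\lambda_e=5\,c_eR_c(e)\log\frac5{R_c(e)}.\]
\end{theorem}

We shall cut each edge into many parallel pieces and reveal the pieces one at a time. The chance that a piece is present depends on how well its ends are connected by the pieces not yet revealed. We bound this chance by the gradient of a potential $\Psi$, and then choose the order of the pieces so that no edge pays more than its share.

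\subsection{A Potential Function}

For any network $J$ on $V$ define
\[\Psi(J)=\min\big\{\tr(L_J\Sigma)-\log\det\Sigma:\ \Sigma\text{ positive definite},\ \Sigma_{xx}=1\text{ for all }x\big\}.\]
The objective is strictly convex on a bounded set, and it tends to infinity as $\Sigma$ becomes singular. So the minimiser $\Sigma(J)$ is unique and continuous in $J$. By the envelope theorem, for $e=uv$,
\begin{equation}\label{grad}
\partial_e\Psi(J):=\frac{\partial\Psi}{\partial J_e}=2\big(1-\Sigma_{uv}(J)\big).
\end{equation}
The first order condition says that $M=\Sigma(J)^{-1}$ differs from $L_J$ only on the diagonal.

Fix a vertex $o$, let $K$ be its component in $J$, and put $f_x=\Sigma_{xo}(J)$. Then $0<f\le1$ on $K$, $f_o=1$ and $Mf=\delta_o$. Comparing off-diagonal entries and row sums, we find that on $K$
\begin{equation}\label{doob}
\diag(f)\,M\diag(f)=L_{J^f}+\delta_o\delta_o^\top .
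\end{equation}
The inverse of the right side has diagonal entries $1+R_{J^f}(x,o)$. As $\Sigma_{xx}=1$, it follows that
\begin{equation}\label{fixed}
f_x^{-2}=1+R_{J^f}(x,o)\qquad\text{for }x\in K.
\end{equation}

\begin{lemma}\label{cert}
For any networks $c\ge5J$ on $V$ and any $u,v\in V$ we have $\mathbf P_c(u\leftrightarrow v)\ge\Sigma_{uv}(J)$.
\end{lemma}

\begin{proof}
Take $o=u$. If $v\notin K$ then $\Sigma_{uv}(J)=0$. Otherwise, by \eqref{fixed}, we can apply Lemma \ref{maxprin} to the component of $u$ in $c$. This suffices since the arboreal gas factorises over components.
\end{proof}

Next we bound the drop in $\Psi$ caused by deleting an arbitrary set of edges.

\begin{lemma}\label{hall}
Suppose $R_J(x,y)\le1/2$ for all $x,y$, and put $s_e=R_J(e)$. For $B\subseteq E$ let $J\setminus B$ be $J$ with the edges of $B$ deleted. Then
\[\Psi(J)-\Psi(J\setminus B)\le\sum_{e\in B}J_es_e\Big(2\log\frac1{s_e}+5\Big).\]
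\end{lemma}

\begin{proof}
Let $J'$ be any network, and let $M'$ be a positive definite matrix such that $M'-L_{J'}$ is diagonal. If $\Sigma$ has unit diagonal then $\tr(L_{J'}\Sigma)=\tr(M'\Sigma)-\one^\top M'\one$. Since $\tr(M'\Sigma)-\log\det(M'\Sigma)\ge|V|$, we get
\begin{equation}\label{dual}
\Psi(J')\ge|V|+\log\det M'-\one^\top M'\one,
\end{equation}
with equality when $M'=\Sigma(J')^{-1}$.

Take $M$ and $f$ as in \eqref{doob}, where now $K=V$. By \eqref{fixed}, $m=\max_xf_x^{-2}$ satisfies $m\le1+m/2$. Hence $1/\sqrt2\le f\le1$ and $J/2\le J^f\le J$. Define $M'$ by making, on the right side of \eqref{doob}, the replacement
\[J^f_e(\delta_u-\delta_v)(\delta_u-\delta_v)^\top\ \longmapsto\ 2s_eJ^f_e\big(\delta_u\delta_u^\top+\delta_v\delta_v^\top\big)\qquad\text{for each }e=uv\in B.\]
Then $M'-L_{J\setminus B}$ is diagonal. Each new term is at least $s_e$ times the old one in the positive semidefinite order, so $M'$ is positive definite. Moreover $\det(L_{J^f}+\delta_o\delta_o^\top)$ is the total weight of the spanning trees of $J^f$. If $F$ is a random spanning tree with these weights, then Jensen's inequality and Kirchhoff's theorem give
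\[\log\frac{\det M'}{\det M}\ge\log\EE\prod_{e\in B\cap F}s_e\ge-\sum_{e\in B}J^f_eR_{J^f}(e)\log\frac1{s_e}\ge-2\sum_{e\in B}J_es_e\log\frac1{s_e}.\]
The removed terms are positive semidefinite, so
\[\one^\top(M'-M)\one\le\sum_{e=uv\in B}2s_eJ_e\Big(\frac{f_u}{f_v}+\frac{f_v}{f_u}\Big)\le5\sum_{e\in B}J_es_e .\]
Now apply \eqref{dual} to $(J\setminus B,M')$, and its equality case to $(J,M)$.
\end{proof}

\subsection{Ordering the Edges}

Keep the hypotheses of Lemma \ref{hall}, with all $J_e>0$, and let $m=|E|$. Given starting times $\tau\in[0,m]^E$, switch on the edge $e$ at constant speed during $[\tau_e,\tau_e+1]$. That is, let
\[J_e(t)=J_e\min\{1,(t-\tau_e)_+\},\qquad0\le t\le m+1.\]
The \emph{load} of $e$ is its contribution to the growth of $\Psi$, namely $\ell_e(\tau)=\int\partial_e\Psi(J(t))\,dJ_e(t)$.

\begin{lemma}\label{sched}
There exists $\tau$ such that $\ell_e(\tau)\le\alpha_e:=J_es_e\big(2\log(1/s_e)+6\big)$ for every $e$.
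\end{lemma}

\begin{proof}
Map $\tau$ to the point of $[0,m]^E$ nearest to $\tau+\ell(\tau)-\alpha$. This map is continuous, so by Brouwer's theorem it has a fixed point $\tau$. At this point $\ell_e\le\alpha_e$ if $\tau_e<m$, and $\ell_e\ge\alpha_e$ if $\tau_e>0$. It remains to rule out that $\tau_e=m$ for some $e$.

If that happens, list $0$ and the $m$ starting times in increasing order. Two consecutive entries differ by at least $1$. Let $B$ be the non-empty set of edges which start after this gap. Every other edge is fully switched on before any edge of $B$ starts. Hence, by Lemma \ref{hall},
\[\sum_{e\in B}\ell_e=\Psi(J)-\Psi(J\setminus B)<\sum_{e\in B}\alpha_e .\]
This is a contradiction, since $\tau_e>0$ for all $e\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Put $J=c/5$, so that $s_e=5R_c(e)$, and take $\tau$ from Lemma \ref{sched}. As $e^3/5<5$,
\begin{equation}\label{slack}
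\tfrac52\,\ell_e\le c_es_e\big(\log(1/s_e)+3\big)<\lambda_e .
\end{equation}
Take a partition $0=t_0<\dots<t_N=m+1$. Replace each edge $e$ by parallel pieces $(e,j)$ of conductance $c_{e,j}=5(J_e(t_j)-J_e(t_{j-1}))$. A forest contains at most one piece of each edge and $\sum_jc_{e,j}=c_e$, so the arboreal gas on the pieces projects to $\mathbf P_c$.

Reveal the pieces in a fixed order in which $j$ is non-increasing. Suppose that we reach $(e,j)$, where $e=uv$, and let $F_0$ be the forest found so far. The conditional probability that $(e,j)$ is present is $c_{e,j}q/(1+c_{e,j}q)$. Here $q$ is the probability that $u\not\leftrightarrow v$ in the arboreal gas on $F_0$ and the pieces after $(e,j)$, conditioned to contain $F_0$. This conditioned law is the limit of arboreal gases in which the conductances on $F_0$ tend to infinity. All pieces with index less than $j$ are still available, so each of these networks is at least $5J(t_{j-1})$. By Lemma \ref{cert} and \eqref{grad}, the conditional probability is therefore at most
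\[\pi_{e,j}=\tfrac52\,\partial_e\Psi\big(J(t_{j-1})\big)\big(J_e(t_j)-J_e(t_{j-1})\big).\]
These bounds are deterministic, and they tend to zero uniformly as the partition is refined. So for a fine partition the forest is dominated by the set containing each piece independently with probability $\pi_{e,j}$. Finally $\sum_j\pi_{e,j}\to\frac52\ell_e$, so by \eqref{slack} a fine enough partition has $1-\prod_j(1-\pi_{e,j})\le1-e^{-\lambda_e}$ for every $e$.
\end{proof}

\section{A General Bound on Effective Resistance}\label{ressec}

A Poisson network is disconnected with positive probability, so its expected resistances are infinite. The following bound says that exponentially little help, from any other network able to route the demand, makes the expectation comparable to the resistance in the mean network.

\begin{theorem}\label{genbound}
Let $\omega$ be the Poisson network on a connected graph $(V,E)$ with mean $w$ and jumps $b_e\le1$. Suppose that $b_eR_w(e)\le r\le1/10$ for all $e$, that $R_w(x,y)\le\rho$ for all $x,y$, and that
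\[\kappa:=\frac{25\rho}{r}\,e^{-1/(10r)}\le\frac12 .\]
Then for every deterministic network $a$ on $V$ and every demand $\xi$,
\[\EE R_{a+\omega}(\xi)\le14R_w(\xi)+2\kappa R_a(\xi).\]
\end{theorem}

\begin{proof}
Regard the edges of $a$ as disjoint from $E$. We first prove that for every function $A$ on the union of the two edge sets,
\begin{equation}\label{twist}
\EE D_{a+\omega}(A)\ge(1-\kappa)D_{a+w/2}(A).
\end{equation}
Put $\beta=(r/5)e^{1/(10r)}$ and $c=2\beta(a+w/2)$. Then $R_c\le R_w/\beta$, so all resistances in $c$ are at most $\rho/\beta=\kappa/5\le1/10$. Write $\omega_e=\omega'_e+\omega''_e$, where $\omega'$ and $\omega''$ are independent Poisson networks with mean $w/2$ and jumps $b$. Let $c'=2\beta(a+\omega')$. This network has independent conductances and mean $c$, so $N_c=\EE N_{c'}$ by multi-affinity. The two parts of Proposition \ref{ratio} give
\begin{equation}\label{anneal}
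(1-\kappa)Z_cD_c(A)\le N_c=\EE N_{c'}\le\EE\big[Z_{c'}D_{c'}(A)\big].
\end{equation}
A Poisson variable satisfies $\EE[P\phi(P)]=\EE P\cdot\EE\phi(P+1)$. Expand $Z_{c'}$ as a sum over forests, and apply this identity to each edge of the forest that lies in $E$. After division by $2\beta Z_c$, the inequality \eqref{anneal} becomes
\begin{equation}\label{plant}
(1-\kappa)D_{a+w/2}(A)\le\EE D_{a+\tilde\omega}(A),\qquad\text{where }\tilde\omega_e=\omega'_e+b_e\one_{\{e\in F\}},
\end{equation}
and $F\sim\mathbf P_c$ is independent of $\omega'$.

Now apply Theorem \ref{dom} to $c$. For $e\in E$ put $y=\beta b_eR_c(e)\le r$. The function $y\log(5\beta/y)$ is increasing on $(0,r]$, because $\log(5\beta/r)=1/(10r)\ge1$. Therefore
\[\lambda_e=\frac{w_e}{b_e}\cdot5y\log\frac{5\beta b_e}{y}\le\frac{w_e}{b_e}\cdot5r\log\frac{5\beta}r=\frac{w_e}{2b_e}.\]
So $F$ can be coupled with $\omega''$, independently of $\omega'$, in such a way that $b_e\one_{\{e\in F\}}\le\omega''_e$ for all $e\in E$. Then $\tilde\omega_e\le\omega_e$, and \eqref{twist} follows from \eqref{plant}.

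To deduce the theorem we may assume $R_a(\xi)<\infty$. Let $\theta_0$ be the current routing $\xi$ in $a$, and $\theta_1$ the current routing $-\xi$ in $w$. Put $A_0=\theta_0/a$ on the edges of $a$ and $A_1=2\theta_1/w$ on $E$, extend both by zero, and let $A=A_0+A_1$. Since $\theta_0+\theta_1$ is a circulation, $A$ is orthogonal to the gradients for the weights $a+w/2$. Hence $D_{a+w/2}(A)=R_a(\xi)+2R_w(\xi)$.

Let $\|\cdot\|$ be the norm with weights $a+\omega$, and let $\Pi$ be the corresponding orthogonal projection onto the gradients. We have $\|A_0\|^2=R_a(\xi)$ and $\EE\|A_1\|^2=4R_w(\xi)$. So by \eqref{twist},
\[\EE\|\Pi A\|^2=\EE\|A\|^2-\EE D_{a+\omega}(A)\le\kappa R_a(\xi)+3R_w(\xi).\]
The inner product of $A_0$ with $\nabla g$ is $\xi^\top g$, so \eqref{dirichlet} gives
\[R_{a+\omega}(\xi)=\|\Pi A_0\|^2\le2\|\Pi A\|^2+2\|A_1\|^2.\]
Taking expectations completes the proof.
\end{proof}

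\section{Proof of Theorems \ref{resconc}, \ref{linthm} \& \ref{main}}\label{mainsec}

We work in the setting of Theorem \ref{main}, with $k\ge2$ and at least one non-constant edge. Scale the conductances so that the largest $b_e$ among the non-constant edges is $1$. Split each constant edge into many parallel constant edges, and take $b_e=w_e$ for these. We may then assume that
\[b_e\le1\quad\text{and}\quad b_eR_w(e)\le r\quad\text{for all }e,\qquad R_w(x,y)\le e^{1/(25r)}\quad\text{for all }x,y.\]
By enlarging $C$ in the statements, we may also assume that $r$ is less than a small absolute constant.

Let $\cx$ be the space of demands supported on $T$, with the Euclidean norm $|\xi|=R_w(\xi)^{1/2}$. Its dimension is $k-1$. We regard Laplacians as operators on the vectors with sum zero, so that $\xi\mapsto\hat\xi=L_w^{-1/2}\xi$ is an isometry. For $c\in[0,\infty)^E$ define
\[\Delta_+(c)=\max_{\xi\in\cx,\,|\xi|=1}\Big(1-\frac1{R_c(\xi)}\Big),\qquad \Delta_-(c)=\max_{\xi\in\cx,\,|\xi|=1}\ \xi^\top L_w^{-1}L_cL_w^{-1}\xi-1 .\]
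By \eqref{dirichlet} both functions are convex in $c$, and for non-zero $\xi\in\cx$,
\begin{equation}\label{sandwich}
1-\Delta_+(c)\le\frac{R_w(\xi)}{R_c(\xi)}\le1+\Delta_-(c).
\end{equation}

\begin{lemma}\label{keylem}
Let $\omega$ be the Poisson network with mean $w$ and jumps $b$. Then for $\sqrt r\le\eps\le1$,
\[\EE\big(\Delta_\pm(\omega)-9\eps\big)_+\le Ck\eps\,e^{-\eps^2/(Cr)}.\]
If $k=2$ then also $\EE\Delta_+(\omega)\le Cr$.
\end{lemma}

\begin{proof}
We repeatedly bound the maximum of a non-negative quadratic form on the unit sphere of $\cx$ by its sum over an orthonormal basis. Lemma \ref{matrix} applies to $Y=L_w^{-1/2}L_\omega L_w^{-1/2}$, since one jump on the edge $e$ contributes a matrix of norm $b_eR_w(e)\le r$. As $Y-(1+\eps)I\preceq(|Y-I|-\eps)_+$, we get
\[\EE(\Delta_-(\omega)-\eps)_+\le(4kr/\eps)\,e^{-\eps^2/(4r)},\]
which proves the bound for $\Delta_-$. The bound for $\Delta_+$ takes three steps.

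\medskip\noindent\textit{Step 1: adding small conductances.} Realise $\omega$ as two independent Poisson networks $\omega_1,\omega_2$ in parallel, each with mean $w/2$. Put $s=e^{-1/(64r)}$ and $Y_i=2L_w^{-1/2}L_{\omega_i}L_w^{-1/2}$, and define
\[R_i(\xi)=R_{\omega_i+sw/2}(\xi)=2\,\hat\xi^\top(Y_i+sI)^{-1}\hat\xi,\qquad q=\max_{\xi\in\cx,\,|\xi|=1}\frac{R_1(\xi)+R_2(\xi)}4 .\]
Lemma \ref{matrix} applies to $Y_i$ with $2r$ in place of $r$. In particular $\|\EE\one_{\{|Y_i-I|>1/2\}}\|\le2s^2$. For $y\ge0$ we have
\[\frac1{y+s}-\frac{\one_{\{|y-1|>1/2\}}}s\le\min\Big\{1-(y-1)+2(y-1)^2,\ \ 1+2\eps+2\big(|y-1|-\eps\big)_+\Big\}.\]
The two bounds on the right give, respectively,
\begin{equation}\label{qbounds}
\EE R_i(\xi)\le2(1+4r+2s)|\xi|^2\le4|\xi|^2,\qquad \EE(q-1-2\eps)_+\le k\Big(\frac{16r}\eps e^{-\eps^2/(8r)}+2s\Big).
\end{equation}

\medskip\noindent\textit{Step 2: rerouting the flow in the added conductances.} Consider the current routing $\xi\in\cx$ in $\omega_i+sw/2$. Let $\varphi_i(\xi)$ be its part in $\omega_i$, and let $\zeta_i(\xi)$ be the demand routed by its part in $sw/2$. Both are linear in $\xi$. The second part is also a flow in $w/2$, where its energy is smaller by the factor $s$. Alternatively, $\zeta_i(\xi)$ can be routed by sending $\xi$ through the Schur complement $w_T$ and subtracting $\varphi_i(\xi)$. Hence
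\[R_{w/2}(\zeta_i(\xi))\le sR_i(\xi),\qquad R_{w_T+\omega_i}(\zeta_i(\xi))\le|\xi|^2+R_i(\xi).\]
Condition on $\omega_i$, and apply Theorem \ref{genbound} to $\omega_{3-i}$ with $a=w_T+\omega_i$. The parameters are $2r$ and $2e^{1/(25r)}$, so $\kappa=(25/r)e^{-1/(100r)}\le1/2$. Together with \eqref{qbounds} this gives
\[\EE R_{w_T+\omega_1+\omega_2}(\zeta_i(\xi))\le(56s+10\kappa)|\xi|^2 .\]
Let $\Gamma(\xi)$ be the current routing $(\zeta_1(\xi)+\zeta_2(\xi))/2$ in $w_T+\omega_1+\omega_2$. By convexity its expected energy obeys the same bound, and this energy is a quadratic form in $\xi$. Let $\mathcal A$ be the event that the energy is at most $r^2|\xi|^2$ for all $\xi\in\cx$. By Markov's inequality,
\begin{equation}\label{bad}
\PP(\mathcal A^c)\le k(56s+10\kappa)/r^2\le Ckr\,e^{-1/(200r)}.
\end{equation}

\medskip\noindent\textit{Step 3: removing $w_T$.} Suppose that $\mathcal A$ occurs. The flow $(\varphi_1(\xi)+\varphi_2(\xi))/2+\Gamma(\xi)$ routes $\xi$. Its part in $w_T$ routes a demand $B\xi\in\cx$, where $B$ is linear. That part belongs to $\Gamma(\xi)$, and $R_{w_T}=R_w$ on $\cx$, so $|B\xi|\le r|\xi|$. The rest of the flow routes $\xi-B\xi$ in $\omega$. Since $\varphi_1$ and $\varphi_2$ use disjoint edges, their average has energy at most $q|\xi|^2$. Thus
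\[R_\omega(\xi-B\xi)\le(\sqrt q+r)^2|\xi|^2\le\frac{(q+r)(1+r)}{(1-r)^2}\,|\xi-B\xi|^2\le\frac{q+r}{1-3r}\,|\xi-B\xi|^2 .\]
The map $I-B$ is invertible on $\cx$, so this bounds $R_\omega$ on all of $\cx$. Using $1/y\ge2-y$ we get $1-\Delta_+(\omega)\ge(1-3r)(2-q-r)\ge2-q-7r$ on $\mathcal A$. As $\Delta_+\le1$ always holds,
\begin{equation}\label{final}
\Delta_+(\omega)\le q-1+7r+2\cdot\one_{\mathcal A^c}.
\end{equation}
The first claim now follows from \eqref{qbounds}, \eqref{bad} and \eqref{final}, since $r\le\eps^2\le\eps$. If $k=2$ then $\cx$ is one-dimensional, so $\EE q\le1+4r+2s$ by \eqref{qbounds}. The second claim follows by taking expectations in \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{resconc} \& \ref{main}]
Put $\eps'=\eps/20$. We may assume $\eps'\ge\sqrt r$, as otherwise the claim is trivial for large $C$. The functions $(\Delta_\pm-9\eps')_+$ are convex. By Markov's inequality, \eqref{convex} and Lemma \ref{keylem},
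\[\PP\big(\Delta_\pm(X)>\eps/2\big)\le\frac1{\eps'}\,\EE\big(\Delta_\pm(\omega)-9\eps'\big)_+\le Cke^{-\eps^2/(Cr)}.\]
If both $\Delta_\pm(X)\le\eps/2$ then \eqref{sandwich} implies \eqref{spec}. This proves Theorem \ref{main}. Theorem \ref{resconc} is the case $X_e=\one_{\{e\in E(\cg)\}}$, $b_e=1$ and $T=\{x,y\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linthm}]
We drop $x$ and $y$ from the notation. For $T=\{x,y\}$ we have $\Delta_+(X)=1-\Rb/R$. So \eqref{convex} and Lemma \ref{keylem} give $\EE[\Rb/R]\ge1-Cr$. By \eqref{dirichlet} we have $1/R\le S$, and $\EE S=1/\Rb$. The stated inequalities follow.

If $p_e<1$ for an edge $e=uv$, then \eqref{dirichlet} gives $(f(u)-f(v))^2\le\Rb(u,v)/\Rb\le r/\Rb$. So $\Rb S-1$ is a sum of independent centred terms, each bounded by $r$, and its variance satisfies $\sigma^2\le r$. If $\sigma/r\to\infty$ then $\sigma\to0$, and $(\Rb S-1)/\sigma$ is asymptotically standard normal by Lindeberg's theorem. Since $\EE|\Rb/R-\Rb S|\le Cr=o(\sigma)$, the same holds for $(\Rb/R-1)/\sigma$. As $\sigma\to0$ and the normal law is symmetric, it holds for $(R/\Rb-1)/\sigma$ too.
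\end{proof}

\section{Proof of Theorem \ref{hitconc}}\label{hitsec}

Let $\rho=\max_{u,v}\Rb(u,v)$ and $\bar d(u)=\EE d(u)$. By the commute time identity \cite{LP},
\begin{equation}\label{commute}
\rho\sum_u\bar d(u)\le2\hb_{\max}.
\end{equation}
Let $\mathcal B$ be the event $\{R(x,y)\le2\rho\}$. By Theorem \ref{resconc} it fails with probability at most $Ce^{-1/(Cr)}$. On $\mathcal B$, Tetali's formula \cite{Tetali} states that
\[h(x,y)=\sum_ud(u)g(u),\qquad g(u)=\tfrac12\big(R(x,y)+R(y,u)-R(x,u)\big),\]
where we set $g(u)=0$ outside the component of $x$. By the triangle inequality $0\le g\le2\rho$ on $\mathcal B$. Similarly $\hb(x,y)=\sum_u\bar d(u)\bar g(u)$, where $\bar g$ is defined from $\Rb$ and $0\le\bar g\le\rho$.

We estimate each term in the norm $\|\cdot\|_j$ of $L^j(\PP)$, for real $1\le j\le1/r$. Applying Theorem \ref{resconc} to the pairs from $\{x,y,u\}$ gives
\[\PP\big(\one_{\mathcal B}|g(u)-\bar g(u)|>2t\rho\big)\le Ce^{-t^2/(Cr)}\]
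for $0<t\le1$, and the probability is zero for larger $t$. Integrating this tail yields $\|\one_{\mathcal B}(g(u)-\bar g(u))\|_j\le C\rho\sqrt{jr}$.

The degree $d(u)$ is constant unless $u$ lies in an edge $e=uv$ with $p_e<1$. In that case \eqref{dirichlet}, with the test function $\delta_u$, gives $\bar d(u)\ge1/\Rb(u,v)\ge1/r$. So by Bernstein's inequality,
\[\|d(u)-\bar d(u)\|_j\le C\Big(\sqrt{j\bar d(u)}+j\Big)\le C\bar d(u)\sqrt{jr}.\]
Write $dg-\bar d\bar g=(d-\bar d)g+\bar d(g-\bar g)$. By Minkowski's inequality and \eqref{commute}, there is an absolute constant $C_1\ge1$ such that
\[\big\|\one_{\mathcal B}\big(h(x,y)-\hb(x,y)\big)\big\|_j\le C_1\sqrt{jr}\;\hb_{\max}.\]
Take $j=\eps^2/(e^2C_1^2r)$. If $j<1$ then the theorem is trivial for large $C$. Otherwise Markov's inequality bounds the probability in the theorem by $e^{-j}+\PP(\mathcal B^c)$, as required.\qed

\begin{thebibliography}{99}\small

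\bibitem{BCH} R.~Bauerschmidt, N.~Crawford and T.~Helmuth. Percolation transition for random forests in $d\ge3$. \emph{Invent. Math.} 237, 2024.

\bibitem{BCHS} R.~Bauerschmidt, N.~Crawford, T.~Helmuth and A.~Swan. Random spanning forests and hyperbolic symmetry. \emph{Comm. Math. Phys.} 381, 2021.

\bibitem{Boe} M.~Boedihardjo. Maximum moments of sum of independent random matrices. arXiv:1510.01623.

\bibitem{Buc} A.~Buchholz. Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.} 319, 2001.

\bibitem{CLS} S.~Chakraborty, K.~Luh and R.~P.~Singh. Band random graphs: connectivity, geometry, and transport. arXiv:2610.42107.

\bibitem{DW} M.~Derezi\'nski and M.~K.~Warmuth. Reverse iterative volume sampling for linear regression. \emph{J. Mach. Learn. Res.} 19, 2018.

\bibitem{DSZ} M.~Disertori, T.~Spencer and M.~R.~Zirnbauer. Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model. \emph{Comm. Math. Phys.} 300, 2010.

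\bibitem{DGRSY} H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin. Existence of phase transition for percolation using the Gaussian free field. \emph{Duke Math. J.} 169, 2020.

\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and $p_c<1$. arXiv:2412.04539.

\bibitem{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.

\bibitem{GJS} B.~Granet, F.~Joos and J.~Schrodt. Hitting times in the binomial random graph. arXiv:2405.10756.

\bibitem{GK} G.~Grimmett and H.~Kesten. Random electrical networks on complete graphs. \emph{J. London Math. Soc.} 30, 1984.

\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.

\bibitem{Jon} J.~Jonasson. On the cover time for random walks on random graphs. \emph{Combin. Probab. Comput.} 7, 1998.

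\bibitem{Knops} H.~J.~F.~Knops. Infinite spin dimensionality limit for nontranslationally invariant interactions. \emph{J. Math. Phys.} 14, 1973.

\bibitem{LLV} C.~M.~Le, E.~Levina and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.

\bibitem{LS} H.~Li and A.~Schild. Spectral subspace sparsification. arXiv:1810.03224.

\bibitem{Lov} L.~Lov\'asz. Random walks on graphs: a survey. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, vol.~2, 1993.

\bibitem{LRH} U.~von Luxburg, A.~Radl and M.~Hein. Hitting and commute times in large random neighborhood graphs. \emph{J. Mach. Learn. Res.} 15, 2014.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Ott} A.~Ottolini. Hitting times in the stochastic block model. arXiv:2402.09624.

\bibitem{OS} A.~Ottolini and S.~Steinerberger. Concentration of hitting times in Erd\H{o}s--R\'enyi graphs. arXiv:2304.04289.

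\bibitem{Ros} R.~Rossignol. Noise-stability and central limit theorems for effective resistance of random electric networks. \emph{Ann. Probab.} 44, 2016.

\bibitem{STZ} C.~Sabot, P.~Tarr\`es and X.~Zeng. The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs. \emph{Ann. Probab.} 45, 2017.

\bibitem{SZ} C.~Sabot and X.~Zeng. A random Schr\"odinger operator associated with the vertex reinforced jump process on infinite graphs. \emph{J. Amer. Math. Soc.} 32, 2019.

\bibitem{SS} D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{Syl} J.~Sylvester. Random walk hitting times and effective resistance in sparsely connected Erd\H{o}s--R\'enyi random graphs. \emph{J. Graph Theory} 96, 2021. arXiv:1612.00731.

\bibitem{Tetali} P.~Tetali. Random walks and the effective resistance of networks. \emph{J. Theoret. Probab.} 4, 1991.

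\bibitem{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\end{thebibliography}

\appendix

\section{Appendix}\label{appen}

The following lemma bounds the norm of an expectation, rather than the expectation of a norm, which is why the dimension does not enter. The factorisation in its proof is in the style of Buchholz \cite{Buc}; see Boedihardjo \cite{Boe} for a related comparison of traces. Functions of a symmetric matrix are defined through its eigenvalues.

\begin{lemma}\label{matrix}
Let $(Y_e)_{e\in E}$ be positive semidefinite operators on a Euclidean space $\mathcal H$, with $\|Y_e\|\le r$ and $\sum_e\lambda_eY_e=I$. Let $Y=\sum_eP_eY_e$, where the $P_e$ are independent Poisson variables with means $\lambda_e$. Then $\EE Y=I$, $\|\EE(Y-I)^2\|\le r$, and for $0<\eps\le1$,
\[\big\|\EE\one_{\{|Y-I|>\eps\}}\big\|\le2e^{-\eps^2/(4r)},\qquad\big\|\EE(|Y-I|-\eps)_+\big\|\le\frac{4r}\eps\,e^{-\eps^2/(4r)}.\]
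\end{lemma}

\begin{proof}
Every cumulant of $P_e-\lambda_e$ of order at least two equals $\lambda_e$. So the moment-cumulant formula gives $\EE(Y-I)^j=\sum_\pi T_\pi$, where $\pi$ ranges over the partitions of $\{1,\dots,j\}$ without singletons, and
\[T_\pi=\sum_{(e_B)_{B\in\pi}}\Big(\prod_{B\in\pi}\lambda_{e_B}\Big)Y_{e_{B(1)}}\cdots Y_{e_{B(j)}}.\]
Here $B(i)$ is the block containing $i$, and the indices $e_B$ range independently over $E$. Define $\Lambda:\mathcal H\to\mathcal H\otimes\RR^E$ and an operator $\Theta$ on $\mathcal H\otimes\RR^E$ by
\[\Lambda v=\sum_e\sqrt{\lambda_e}\,Y_ev\otimes\delta_e,\qquad\Theta(v\otimes\delta_e)=Y_ev\otimes\delta_e .\]
Then $\|\Lambda\|^2=\|\sum_e\lambda_eY_e^2\|\le r$ and $\|\Theta\|\le r$. Give each block its own copy of $\RR^E$, and run through the positions $j,j-1,\dots,1$. Apply $\Lambda$ when a block is first met, $\Lambda^\top$ when it is met for the last time, and $\Theta$ at its other positions. In each case act as the identity on the copies belonging to the other unfinished blocks. The composition is $T_\pi$, so $\|T_\pi\|\le\prod_Br^{|B|-1}$.

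Equality holds in the scalar case $Y=rP$, where $P$ is Poisson with mean $1/r$. Therefore $\|\EE(Y-I)^j\|\le\EE(rP-1)^j$ for all $j$. The case $j=2$ is the second moment bound. Summing the power series, for $0\le t\le1/r$ we get
\[\big\|\EE\cosh\big(t(Y-I)\big)\big\|\le\EE e^{t(rP-1)}=\exp\Big(\frac{e^{tr}-1-tr}r\Big)\le e^{t^2r}.\]
Both $\one_{\{|y|>\eps\}}$ and $t(|y|-\eps)_+$ are at most $2e^{-t\eps}\cosh(ty)$, and we take $t=\eps/(2r)$.
\end{proof}

We finish with the example showing that \eqref{hyp} is tight.

\begin{proof}[Proof of Proposition \ref{tight}]
Arrange $4^K+1$ cliques of size $K$ in a row, and give their edges probability $1$. Join each two consecutive cliques by a perfect matching whose edges have probability $1/2$.

Let $u$ and $v$ lie in consecutive cliques. Spread a unit flow from $u$ evenly over its clique, send it across the matching, and collect it at $v$. In the mean network this costs at most $1/K+2/K+1/K=r$. So the first condition in \eqref{hyp} holds. By the triangle inequality all resistances are at most $4^Kr\le4^K\le e^{6/r}$.

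The first and last cliques are connected in $\cg$ only if every matching keeps an edge. This has probability $(1-2^{-K})^{4^K}\le\exp(-2^K)$.
\end{proof}

\end{document}
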